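\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sk}{\mathbf{k}}

\title[Conductors and a Miyaoka--Yau type inequality]{Conductors and a short proof of a Miyaoka--Yau type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Sun and Zhou proved that a minimal surface $S$ of general type in characteristic $p>0$ satisfies
$$K_S^2\le 32\chi(\sO_S),$$
and that $K_S^2>18\chi(\sO_S)$ forces an Albanese fibration of genus two. We give a short proof without Harder--Narasimhan filtrations. Its main step applies the Hodge index theorem and adjunction to a single curve on $S$. The same step proves Gu's conjecture on the best constant for each $p\ge 5$.
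\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a minimal smooth projective surface $S$ of general type over an algebraically closed field $\sk$. Its invariants are related by Noether's formula
\begin{equation}\label{eq:noether}
12\chi(\sO_S)=K_S^2+c_2(S).
\end{equation}
For $\sk=\mathbb C$, Miyaoka \cite{Miyaoka} and Yau \cite{Yau} showed that $K_S^2\le 3c_2(S)$, that is, $K_S^2\le 9\chi(\sO_S)$.

From now on $\sk$ has characteristic $p>0$. Here $c_2(S)$ may be negative, as it is for Raynaud's surfaces \cite{R}, so even the sign of $\chi(\sO_S)$ is not evident. Shepherd-Barron \cite{SB} found that when $c_2(S)<0$, the Albanese map gives a fibration $f:S\to C$ by singular rational curves, called the \emph{Albanese fibration}. He proved that $\chi(\sO_S)>0$ for $p\ge 11$ and asked about the other primes. Gu \cite{Gu} treated all $p\ge 3$. The question was settled by the following theorem.

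\begin{thm}[Gu--Sun--Zhou {\cite[Thm.~1.5]{GSZ}}]\label{thm:main}
Every minimal smooth projective surface $S$ of general type over $\sk$ satisfies $K_S^2\le 32\chi(\sO_S)$. If $K_S^2>18\chi(\sO_S)$, then the Albanese map of $S$ induces a fibration of genus two.
\end{thm}

The proof in \cite{GSZ} goes through several slope inequalities. It adapts Xiao's method \cite{Xiao} to Frobenius pull-backs of $f_*\omega_{S/C}$, using Langer's theorem on strong semistability. It then needs different estimates for hyperelliptic fibres and for fibres of genus $3$, of genus $4$ and of genus at least $5$.

The purpose of this note is to give a simpler proof. We keep the reduction to the Albanese fibration made in \cite{Gu,GSZ}, but we exploit the rationality of its fibres. Write $g$ for the arithmetic genus of the fibres and $b$ for the genus of $C$. All cases with $g\ge 3$, hyperelliptic or not, follow from one inequality.

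\begin{thm}\label{thm:key}
Let $f:S\to C$ be a relatively minimal fibration of genus $g\ge 2$ whose geometric generic fibre is a rational curve. Then there is an integer $n\ge 1$ such that
$$K_{S/C}^2\ge -\frac{8g(g-1)(n-1)}{n(n+2g-1)}\,(b-1).$$
If $K_{S/C}^2<0$, then $n$ can be taken to be a multiple of $p$.
\end{thm}

The idea is as follows. After a base change, the normalization of $S$ is birationally ruled. Computing on a ruled model, we find that $K_{S/C}$ has small degree on some component $\Gamma$ of the image of the conductor. The Hodge index theorem then bounds $\Gamma^2$ from above. Since $\Gamma$ dominates $C$, its genus is at least $b$, and adjunction gives the inequality with $n=\deg(\Gamma\to C)$.

This is modelled on Arakelov's proof that $K_{S/C}$ is nef for semistable fibrations (see \cite{Arakelov}, and \cite{Szpiro} in characteristic $p$), with the conductor in place of the Weierstrass divisor. The study of normalizations of inseparable base changes goes back to Tate \cite{Tate}; see also \cite[\S~2.1]{Gu}. Lower bounds for $K_S^2$ in terms of $g$ and $b$ also appear in \cite[Lem.~2.7]{Zhong}, but there they are deduced from Theorem~\ref{thm:main}.

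For $g=2$ we use, as \cite{GSZ} does, the classical genus two inequality, and we include a direct proof of it. Thus, apart from standard surface theory, the only result quoted in the proof of Theorem~\ref{thm:main} is Shepherd-Barron's structure theorem. We neither use nor reprove the general slope inequalities of \cite{GSZ}, or its description of the surfaces with $K_S^2=32\chi(\sO_S)$.

Theorem~\ref{thm:key} also yields \cite[Conj.~1.4]{Gu}. This conjecture was proved for $p=5$ in \cite{Gu}, and for hyperelliptic Albanese fibrations in \cite[Cor.~3.5]{GSZ}. We know of no earlier proof of the general case.

\begin{thm}\label{thm:gu}
If $p\ge 5$, every minimal smooth projective surface $S$ of general type over $\sk$ satisfies
$$\chi(\sO_S)\ge \frac{p^2-4p-1}{4(p-3)(3p+1)}\,K_S^2,$$
and the constant is best possible.
\end{thm}

In \S~\ref{S:fib} we prove Theorem~\ref{thm:key} and the genus two inequality. In \S~\ref{S:MY} we deduce Theorem~\ref{thm:main} and then Theorem~\ref{thm:gu}. In \S~\ref{S:ex} we check on known examples that the constants are attained.

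\medskip
\begin{center}
{\bf Conventions}
\end{center}
\begin{itemize}
\item A \emph{fibration} $f:S\to C$ is a morphism from a smooth projective surface onto a smooth projective curve with $f_*\sO_S=\sO_C$. We write $F$ for a fibre, $g=p_a(F)$, $b=g(C)$ and $K_{S/C}=K_S-f^*K_C$.

\item An integral curve on $S$ is \emph{vertical} if it lies in a fibre, and \emph{horizontal} otherwise. For $g\ge 2$, the fibration is \emph{relatively minimal} if $K_S$ has non-negative degree on every vertical curve.

\item A \emph{rational curve} is an integral curve with normalization $\mathbb P^1$. Linear and numerical equivalence are written $\sim$ and $\equiv$.

\item The Hodge index theorem is used in two forms. If $D\cdot F=0$, then $D^2\le 0$. If $H^2>0$ and $D\cdot H=D^2=0$, then $D\equiv 0$. For the basic theory of surfaces in any characteristic, see \cite{Badescu}.
\end{itemize}

\section{Inequalities for fibrations in positive characteristic}\label{S:fib}

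This section contains two independent lower bounds for $K_S^2$, namely Corollary~\ref{cor:g3} for $g\ge 3$ and Proposition~\ref{prop:g2} for $g=2$.

\subsection{Fibrations by rational curves}

We start with a computation on ruled surfaces of a classical kind (compare \cite{Hartshorne}).

\begin{lem}\label{lem:ruled}
Let $X\to B$ be a fibration with generic fibre $\mathbb P^1$, and let $G$ be a fibre. Let $L$ be a divisor of non-negative degree on every vertical curve, and put $d=L\cdot G$. Then
$$L^2+d\,L\cdot K_{X/B}\ge 0.$$
\end{lem}

\begin{proof}
There is a sequence of point blow-ups $\rho:X\to P$, where $P\to B$ is a $\mathbb P^1$-bundle. Let $E_i$ be the total transforms on $X$ of the exceptional curves. They are pairwise orthogonal with $E_i^2=-1$, and
$$K_{X/B}=\rho^*K_{P/B}+\sum E_i,\qquad L=\rho^*L_0-\sum m_iE_i,$$
where $L_0=\rho_*L$ and $m_i=L\cdot E_i$. If $G_i$ is the fibre containing $E_i$, then $E_i$ and $G_i-E_i$ are both effective. Hence $0\le m_i\le d$.

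The divisor $2L_0+dK_{P/B}$ has degree zero on the fibres of $P$. So it is numerically a multiple of a fibre and has square zero. As $K_{P/B}^2=0$, this says that $L_0^2+d\,L_0\cdot K_{P/B}=0$. Therefore
\[
L^2+d\,L\cdot K_{X/B}=\sum m_i(d-m_i)\ge 0.\qedhere
\]
\end{proof}

In the rest of this subsection, $f:S\to C$ is as in Theorem~\ref{thm:key}. Put
$$d:=K_{S/C}\cdot F=2g-2,\qquad w:=-\frac{K_{S/C}^2}{d(d+2)}=-\frac{K_{S/C}^2}{4g(g-1)}.$$
Since $K_S\equiv K_{S/C}+2(b-1)F$, we have
\begin{equation}\label{eq:Kw}
K_S^2=4(g-1)\bigl(2(b-1)-gw\bigr).
\end{equation}
So our task is to bound $w$ from above.

\begin{lem}\label{lem:curve}
There is a horizontal integral curve $\Gamma\subset S$ such that
$$K_{S/C}\cdot\Gamma\le -(d+1)\,w\,(F\cdot\Gamma).$$
\end{lem}

\begin{proof}
Choose a finite morphism $B\to C$ of smooth projective curves such that the generic fibre of $f$ becomes birational to $\mathbb P^1$ over $\sk(B)$, and let $\delta$ be its degree. The surface $S'=S\times_CB$ is integral, because it is flat over $B$ with integral generic fibre. It is the divisor in the smooth threefold $S\times B$ obtained by pulling back the diagonal of $C\times C$. By adjunction, $S'$ is Gorenstein, and $K_{S'}$ is the sum of the pull-backs of $K_{S/C}$ and $K_B$.

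Let $\nu:Y\to S'$ be the normalization. Duality for the finite morphism $\nu$ gives $\nu^*K_{S'}\sim K_Y+D$, where $D$ is the effective Weil divisor defined by the conductor. Take a resolution $X\to Y$. Then $X\to B$ is a fibration with generic fibre $\mathbb P^1$; let $G$ be a fibre. The induced morphism $\pi:X\to S$ has degree $\delta$, and $\pi^*F\equiv\delta G$. We have
$$L:=\pi^*K_{S/C}\sim K_{X/B}+R+Z,$$
where $R\ge 0$ is the strict transform of $D$, and $Z$ is supported on curves contracted by $X\to Y$. In particular $L\cdot Z=G\cdot Z=0$.

Intersect this relation with $G$ and with $L$. Since $L\cdot G=d$ and $K_{X/B}\cdot G=-2$, we first get $G\cdot R=d+2$. Since $f$ is relatively minimal, Lemma~\ref{lem:ruled} applies to $L$, and we also get
$$L\cdot R=L^2-L\cdot K_{X/B}\le\frac{d+1}{d}\,L^2=-\delta(d+1)(d+2)w.$$
Put $N=K_{S/C}+(d+1)wF$. By the projection formula,
$$F\cdot\pi_*R=\delta(d+2)>0,\qquad N\cdot\pi_*R\le 0.$$
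So the effective divisor $\pi_*R$ has horizontal components. As $N$ has non-negative degree on the vertical ones, some horizontal component $\Gamma$ satisfies $N\cdot\Gamma\le 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $\Gamma$ as in Lemma~\ref{lem:curve} and put $n=F\cdot\Gamma$. The divisor $d\,\Gamma-nK_{S/C}$ has degree zero on $F$, so its square is at most zero. Hence
\begin{align*}
d^2\,\Gamma^2&\le 2dn\,K_{S/C}\cdot\Gamma-n^2K_{S/C}^2\\
&\le -2d(d+1)n^2w+d(d+2)n^2w=-d^2n^2w.
\end{align*}
Thus $\Gamma^2\le -n^2w$, while $K_{S/C}\cdot\Gamma\le-(2g-1)nw$. By adjunction,
\begin{equation}\label{eq:adj}
\begin{split}
2p_a(\Gamma)-2&=\Gamma^2+K_{S/C}\cdot\Gamma+2n(b-1)\\
&\le -n(n+2g-1)w+2n(b-1).
\end{split}
\end{equation}
Since $\Gamma$ dominates $C$, we have $p_a(\Gamma)\ge b$. Therefore
\begin{equation}\label{eq:key}
w\le\frac{2(n-1)}{n(n+2g-1)}\,(b-1),
\end{equation}
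which is the required inequality.

If $p\nmid n$, then $\Gamma\to C$ is separable, and Hurwitz's formula gives $2p_a(\Gamma)-2\ge 2n(b-1)$. In that case \eqref{eq:adj} shows that $w\le 0$, that is, $K_{S/C}^2\ge 0$. This proves the last assertion.
\end{proof}

\begin{cor}\label{cor:g3}
If moreover $g\ge 3$ and $b\ge 1$, then
$$K_S^2\ge\frac{4(g-1)(g+6)}{g+3}\,(b-1)\ge 12(b-1).$$
\end{cor}

\begin{proof}
Because $n$ is an integer,
$$n(n+2g-1)-2(g+3)(n-1)=(n-3)(n-4)+2(g-3)\ge 0.$$
So \eqref{eq:key} gives $w\le (b-1)/(g+3)$, and the first inequality follows from \eqref{eq:Kw}. The coefficient of $b-1$ equals $12$ for $g=3$, and exceeds $4(g-1)\ge 12$ for $g\ge 4$.
\end{proof}

\subsection{Fibrations of genus two}

The next inequality is classical over $\mathbb C$ (see \cite{Horikawa,Xiao}), and in characteristic $p$ it follows from \cite[Thm.~1.1]{GSZ}. We prove it directly, using the well-known multiplication map (see, e.g., \cite{CP}) and Ramanujam's connectedness argument \cite{Ramanujam}.

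\begin{prop}\label{prop:g2}
Let $S$ be a minimal surface of general type and let $f:S\to C$ be a fibration of genus $2$. Then
$$K_S^2\ge 2\chi(\sO_S)+6(b-1).$$
\end{prop}

\begin{proof}
The bundles $V=f_*\omega_S$ and $W=f_*\omega_S^{\otimes 2}$ have ranks $2$ and $3$. Let $s_1,s_2$ be a basis of $V$ at the generic point. As $\sk(C)$ is algebraically closed in $\sk(S)$, the ratio $s_1/s_2$ is transcendental over $\sk(C)$. So the multiplication map $\operatorname{Sym}^2V\to W$ is an injection between bundles of rank $3$, and
\begin{equation}\label{eq:sym}
3\deg V\le\deg W.
\end{equation}

By relative duality, $R^1f_*\omega_S$ modulo torsion is $\omega_C$. Hence
$$\chi(V)=\chi(\omega_S)+\chi(R^1f_*\omega_S)\ge\chi(\sO_S)+b-1.$$
We check below that $R^1f_*\omega_S^{\otimes2}=0$, so that $\chi(W)=K_S^2+\chi(\sO_S)$. Riemann--Roch on $C$ now gives
$$\deg V\ge\chi(\sO_S)+3(b-1),\qquad \deg W=K_S^2+\chi(\sO_S)+3(b-1),$$
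and the proposition follows from \eqref{eq:sym}.

By duality on the fibres, the vanishing follows if $H^0(F,\sO_F(-K_S))=0$ for every fibre $F$. Suppose that $s$ is a non-zero section. Write $F=A+A'$, where $0\le A<F$ is maximal with $s|_A=0$. Then $s$ is a section of $\sO_{A'}(-K_S-A)$, and by maximality it does not vanish identically on any irreducible component of $A'$. Since $K_S$ is nef and $F\cdot A'=0$, we get
$$0\le K_S\cdot A'\le -A\cdot A'=A'^2\le 0.$$
As $K_S^2>0$, the Hodge index theorem gives $A'\equiv 0$. This is impossible for a non-zero effective divisor.
\end{proof}

\section{The Miyaoka--Yau type inequality}\label{S:MY}

Let $S$ be a minimal smooth projective surface of general type over $\sk$, so that $K_S$ is nef and $K_S^2>0$. Like \cite{Gu} and \cite{GSZ}, we start from the following result.

\begin{thm}[Shepherd-Barron \cite{SB}; see also {\cite[Thm.~8.4]{Liedtke}}]\label{thm:SB}
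Suppose that $c_2(S)<0$. Then the Albanese image of $S$ is a curve. The induced fibration $f:S\to C$ has $b\ge 2$ and $g\ge 2$, and its geometric generic fibre is a singular rational curve.
\end{thm}

In this situation the Albanese map factors through $C$, so the first $\ell$-adic Betti number satisfies $b_1(S)=2\dim\operatorname{Alb}(S)\le 2b$. A fibre and an ample divisor have independent classes, so $b_2(S)\ge 2$. Hence
$$c_2(S)=2-2b_1(S)+b_2(S)\ge -4(b-1),$$
an estimate also used in \cite{Gu,GSZ}. By \eqref{eq:noether}, it reads
\begin{equation}\label{eq:c2}
K_S^2\le 12\chi(\sO_S)+4(b-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c_2(S)\ge 0$, then $K_S^2\le 12\chi(\sO_S)$ by \eqref{eq:noether}. Otherwise, let $f$ be the fibration of Theorem~\ref{thm:SB}.
\begin{itemize}
\item If $g\ge 3$, then $4(b-1)\le\frac13K_S^2$ by Corollary~\ref{cor:g3}. So \eqref{eq:c2} gives $K_S^2\le 18\chi(\sO_S)$.
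\item If $g=2$, then $4(b-1)\le\frac23K_S^2-\frac43\chi(\sO_S)$ by Proposition~\ref{prop:g2}. So \eqref{eq:c2} gives $K_S^2\le 32\chi(\sO_S)$.
\end{itemize}
In every case $\chi(\sO_S)>0$, because $K_S^2>0$. Hence $K_S^2\le 32\chi(\sO_S)$ always holds, and $K_S^2>18\chi(\sO_S)$ is possible only in the last case.
\end{proof}

\begin{rmk}
For an Albanese fibration of genus $g\ge3$, the first inequality of Corollary~\ref{cor:g3} gives the more precise bound
$$K_S^2\le\frac{12(g-1)(g+6)}{g^2+4g-9}\,\chi(\sO_S).$$
For example, the constant for $g=4$ is $360/23$, against $840/47$ in \cite[Thm.~1.4]{GSZ}.
\end{rmk}

We turn to Gu's conjecture. Here we also need Tate's theorem (see \cite{Tate} or \cite[\S~2.1]{Gu}). It concerns a regular, geometrically integral projective curve over a field of characteristic $p$, and says that extending the ground field and normalizing lowers the arithmetic genus by a multiple of $(p-1)/2$.

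\begin{proof}[Proof of Theorem~\ref{thm:gu}]
Put
$$\lambda=\frac{(p-3)(3p+1)}{p}=3p-8-\frac3p.$$
The inequality to be proved is $12\chi(\sO_S)\ge(1-4/\lambda)K_S^2$, which is clear if $c_2(S)\ge 0$. If $c_2(S)<0$, then by \eqref{eq:c2} it is enough to show that $K_S^2\ge\lambda(b-1)$. By Tate's theorem, either $g\ge p-1$ or $2g=p-1$.

If $g\ge p-1$, then Corollary~\ref{cor:g3} gives
$$K_S^2\ge 4(g-1)(b-1)\ge(4p-8)(b-1)\ge\lambda(b-1).$$

If $2g=p-1$, then by \eqref{eq:Kw} we have to show that $w\le(b-1)/p$. We may assume that $w>0$. Then \eqref{eq:key} holds with $n\ge p$, by Theorem~\ref{thm:key}. The bound follows, because
$$n(n+2g-1)-2p(n-1)=(n-2)(n-p)\ge 0.$$

The constant is attained by the surfaces of \S~\ref{S:raynaud}.
\end{proof}

\section{Examples}\label{S:ex}

The surfaces below come from \cite{R} and \cite[\S~4]{GSZ}. They are needed only to show that the bounds are sharp.

Let $p\ge 3$. Raynaud constructs a $\mathbb P^1$-bundle $u:P\to C$, with $b\ge 2$, containing two disjoint smooth curves. One is a section $\Sigma_1$ with $\Sigma_1^2=2(b-1)/p$. The other is a curve $\Sigma_2\sim p\Sigma_1-u^*K_C$, purely inseparable over $C$. Let $m\ge2$ divide $p+1$. After an \'etale base change we may assume that $m$ divides $2b-2$. Then there is a cyclic cover $\sigma:S\to P$ of degree $m$ branched along $\Sigma_1+\Sigma_2$, and $S$ is smooth.

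The geometric fibres of $S\to C$ are rational curves with affine equation $y^m=x^p$, so $2g=(m-1)(p-1)$. Assume that $g\ge 2$, and let $G$ be a fibre of $u$. The formulas for a tame cyclic cover give
\begin{gather*}
mK_S\equiv\sigma^*\Bigl((2g-2)\Sigma_1+\Bigl(2m-\frac{4g-2}{p}\Bigr)(b-1)G\Bigr),\\
c_2(S)=m(4-4b)-2(m-1)(2-2b)=-4(b-1).
\end{gather*}
In particular $K_S$ is nef and big, and \eqref{eq:c2} is an equality. Squaring the first formula and using \eqref{eq:Kw}, we find
$$w=\frac{2(b-1)}{mp}.$$
Since $p+2g-1=m(p-1)$, equality holds in Theorem~\ref{thm:key} with $n=p$.

\subsection{Raynaud's surfaces}\label{S:raynaud}
Take $m=2$ and $p\ge 5$. Then
$$K_S^2=\frac{(p-3)(3p+1)}{p}(b-1),\qquad \chi(\sO_S)=\frac{p^2-4p-1}{4p}(b-1).$$
So equality holds in Theorem~\ref{thm:gu}. For $p=5$ we get $g=2$ and $K_S^2=32\chi(\sO_S)$.

\subsection{A fibration of genus three}
Take $m=4$ and $p=3$, as in \cite[\S~4.2]{GSZ}. Then $g=3$, $K_S^2=12(b-1)$ and $\chi(\sO_S)=\frac23(b-1)$. So the constant $18$ in Theorem~\ref{thm:main} cannot be lowered either.

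\end{document}
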